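\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hgt}{\operatorname{ht}}
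\newcommand{\eps}{\varepsilon}

\title{Negative Weight Derivations beyond Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a reduced graded isolated singularity whose variables have weight at
most $W$, and whose number of equations exceeds its codimension by $c$. We prove
that it has no nonzero derivation of negative degree if every equation has
degree at least $(c+2)W$. This threshold is independent of the number of
variables, whereas the earlier general threshold for Wahl's problem was
exponential in it. For graded Artinian algebras with $m$ relations we obtain the
threshold $(m-1)W$, with optimal coefficient. We also show that a standard graded
Artinian algebra with all relations of degree greater than $c+1$ has a torus as
its connected graded automorphism group. This bound is sharp.
\end{abstract}

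\section{Introduction}

Let $S=\C[x_1,\ldots,x_n]$ be graded by positive integer weights
$w_1,\ldots,w_n$, and put $W=\max_iw_i$ and $w=\min_iw_i$. Let $I$ be a nonzero
proper homogeneous ideal, minimally generated by homogeneous polynomials
$f_1,\ldots,f_m$ of degrees $d_1\leq\cdots\leq d_m$. We write
\[
R=S/I,\qquad c=m-\hgt I.
\]
Thus $c=0$ exactly when $R$ is a complete intersection. We say that $R$ has an
isolated singularity if $\Spec R$ is smooth away from the origin.

Three conjectures predict that such an algebra has no nonzero derivation of
negative degree. Yau's conjecture concerns the moduli algebras of weighted
homogeneous isolated hypersurface singularities. It was proved by Ma
\cite{Ma26a} and by Chen, Liu, Yau and Zuo \cite{CLYZ26}. Halperin's conjecture
concerns all Artinian complete intersections, and was proved by Ma \cite{Ma26b}.
Wahl's conjecture \cite{Wahl83} concerns normal isolated singularities with a
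suitably chosen grading. Granger and Schulze \cite{GS15} proved it for complete
intersections whose equations have order at least three, and showed that it
fails in general. For counterexamples in dimension three, see \cite{WI26}.

Much less is known when $c>0$, and a hypothesis on the degrees is then needed.
Order the weights so that $w_1\geq\cdots\geq w_n$. Chen, Yau and Zuo
\cite[Main Theorem~A]{CYZ19} proved that an Artinian $R$ has no negative
derivation if
\begin{equation}\label{eq:old}
d_1>(m-1)(w_1w_2)^{n-1}.
\end{equation}
B.~Chen, H.~Chen, Yau and Zuo \cite{CCYZ20} proved the corresponding statement
for isolated singularities of positive dimension, again with a threshold
exponential in $n$. We replace both thresholds by linear ones.

A derivation of negative degree is locally nilpotent. The theorem also allows
locally nilpotent derivations of degree zero.

\begin{maintheorem}
Suppose that $R$ has a nonzero locally nilpotent derivation that is homogeneous
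of degree $-s$, where $s\geq0$.
\begin{enumerate}
\item If $R$ is reduced and has an isolated singularity, then
\[
d_1\leq 2W-s+c\,(W-s).
\]
\item If $R$ is Artinian, then $d_1\leq(m-1)(W-s)$.
\item If $R$ is Artinian, and either $s\geq W-w$ or $d_m-d_1<s+w$, then
\[
d_1\leq(c+1)(W-s).
\]
\end{enumerate}
\end{maintheorem}

By (i), the conclusion of Wahl's conjecture holds for the given grading whenever
$d_1\geq(c+2)W$. No assumption is made on the dimension, the codimension or the
depth, and $R$ need not be normal. Equality occurs in (i) for $c=0$, in (ii) for
every $m\geq3$, and in (iii) for all $c\geq1$ and $n\geq2$. We do not know
whether the coefficient of $c$ in (i) is optimal.

For the standard grading, the extra hypothesis in (iii) always holds. Schulze
\cite{Sch10} proved that the derivations of a local Artinian algebra form a
solvable Lie algebra if its relations have order greater than $c+1$. For
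standard graded algebras, Corollary~\ref{cor:torus} shows under the same
inequality that the connected graded automorphism group is a torus. It also
excludes unipotent linear automorphisms of a smooth projective variety whose
equations have degree greater than $c+2$.

The Main Theorem does not contain the theorems of \cite{Ma26a,CLYZ26,Ma26b}, and
its proof does not use them. We have not been able to remove the extra
hypothesis in (iii). Doing so would extend Yau's conjecture to all graded
Artinian algebras; see Question~\ref{qu:general}.

The proof starts from the number $\alpha$ in Ma's orbit lemma
\cite[Lemma~4.1]{Ma26a}, which is the least ratio between the weight of a
variable and its degree along an orbit. We combine $\alpha$ with the usual degree
function $N$ of a locally nilpotent derivation \cite{Fre17}, and put
\[
v(g)=\deg g-\alpha N(g).
\]
This measures the vanishing of $g$ at the far end of a general orbit. We have
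$v(f_1)=d_1$, and each further equation can lower the minimum of $v$ by at most
$W-s$ (Lemma~\ref{lem:chain}). Part (ii) follows at once. Part (i) rests on
Proposition~\ref{prop:derivative}: a partial derivative lowers $v$ by at most
$2W-s$, whatever the number of variables. For (iii) we pass to an invariant
subvariety on which the fixed locus contains a divisor. On that divisor, each
decrease of $v$ makes one more equation locally redundant, and Krull's height
theorem bounds the number of decreases.

Section~\ref{sec:choice} chooses the equations. Section~\ref{sec:order} studies
$v$, and Section~\ref{sec:proof} proves the Main Theorem.
Section~\ref{sec:examples} gives consequences and examples. Two standard facts
are proved in Appendix~\ref{app:lnd}.

\section{The lift of the derivation and the choice of equations}\label{sec:choice}

Write $\m=(x_1,\ldots,x_n)$ and $\partial_i=\partial/\partial x_i$. By
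Lemma~\ref{lem:lift}, the derivation in the Main Theorem is induced by a nonzero
locally nilpotent derivation $D$ of $S$, of degree $-s$, with $D(I)\subseteq I$.
We fix $D$ until the end of Section~\ref{sec:proof}.

\begin{lemma}\label{lem:triangular}
The minimal generators of $I$ can be chosen so that
\begin{equation}\label{eq:triangular}
Df_l=\sum_{k<l}b_{lk}f_k,\qquad b_{lk}\in S_{d_l-s-d_k}\qquad(1\leq l\leq m).
\end{equation}
In particular, $Df_1=0$.
\end{lemma}

\begin{proof}
If $s>0$, then $Df_l$ lies in $I$ and has degree less than $d_l$, so any choice
works. Suppose that $s=0$. Then $D$ preserves $\m I$ and acts nilpotently on each
space $I_a/(\m I)_a$. Choose a basis of this space in which $D$ sends each vector
into the span of the preceding ones, and lift it to $I_a$. List all these lifts
in order of increasing $a$. They generate $I$ minimally. Since $(\m I)_a$ lies in
the ideal of the generators of degree less than $a$, they satisfy
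\eqref{eq:triangular}.
\end{proof}

Call $B=S/\p$ a \emph{moving quotient} if $\p$ is a homogeneous prime ideal with
$D(\p)\subseteq\p$ and the derivation induced on $B$ is nonzero. The ring $S$
itself is a moving quotient. We keep the symbols $D$, $x_i$, $f_l$ and $b_{lk}$
for the induced objects on $B$.

\section{The order at the end of an orbit}\label{sec:order}

Let $B$ be a moving quotient. The formula
\[
\sigma_\tau(g)=\sum_{j\geq0}\frac{\tau^j}{j!}D^jg
\]
defines a ring homomorphism $B\to B[\tau]$. For $g\ne0$, let $N(g)$ be the degree
of $\sigma_\tau(g)$ in $\tau$, and put $N(0)=-\infty$. Since $B$ is a domain,
\begin{equation}\label{eq:degree}
N(gh)=N(g)+N(h),\qquad N(g+h)\leq\max\{N(g),N(h)\}.
\end{equation}
At least one variable has $N(x_i)\geq1$. Define
\[
\alpha=\min_{N(x_i)\geq1}\frac{w_i}{N(x_i)},\qquad \eps=\alpha-s.
\]
For a homogeneous element $g\in B$, put
\[
v(g)=\deg g-\alpha N(g),\qquad v(0)=+\infty.
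\]
We add a subscript $B$ when the ring has to be specified.

\begin{lemma}\label{lem:order}
We have $0\leq\eps\leq W-s$. For homogeneous $g,h\in B$, the following hold.
\begin{enumerate}
\item $v(gh)=v(g)+v(h)$. If $g$ and $h$ have the same degree, then
$v(g+h)\geq\min\{v(g),v(h)\}$.
\item $v(g)\geq0$, and $v(x_j)=0$ for some $j$.
\item If $g\ne0$ and $Dg=0$, then $v(g)=\deg g$. If $Dg\ne0$, then
$v(Dg)=v(g)+\eps$.
\item The elements with $v>0$ are the homogeneous elements of a homogeneous prime
ideal $\q\subset B$. Its zero set contains a point other than the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ attain the minimum defining $\alpha$. Then $\alpha\leq w_j\leq W$ and
$v(x_j)=0$. The element $D^{N(x_j)}x_j$ is nonzero, so its degree $w_j-sN(x_j)$
is nonnegative. Hence $\alpha\geq s$.

Part (i) follows from \eqref{eq:degree}. The definition of $\alpha$ gives
$v(x_i)\geq0$ for every $i$, and (i) extends this inequality to all homogeneous
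elements. This proves (ii). For (iii), note that $N(g)=0$ in the first case and
$N(Dg)=N(g)-1$ in the second.

By (i) and (ii), the homogeneous elements with $v>0$ form a subspace in each
degree, and the sum $\q$ of these subspaces is an ideal. The homogeneous elements
with $v=0$ include $1$ and are closed under multiplication, so $\q$ is prime. It
does not contain $x_j$. The Nullstellensatz gives a zero of $\q$ with
$x_j\ne0$.
\end{proof}

\begin{lemma}\label{lem:chain}
For $1\leq l\leq m$, we have $v(f_l)\geq d_1-(l-1)\eps$.
\end{lemma}

\begin{proof}
We use induction on $l$. If $Df_l=0$ in $B$, then $v(f_l)\geq d_l\geq d_1$. This
includes the case $l=1$. Otherwise, \eqref{eq:triangular} and
Lemma~\ref{lem:order} give
\[
v(f_l)+\eps=v(Df_l)\geq\min_{k<l}v(f_k)\geq d_1-(l-2)\eps.\qedhere
\]
\end{proof}

The next estimate concerns the polynomial ring itself. It requires a bound on the
inverse Jacobian matrix of the flow. Cramer's rule would give a bound that grows
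with $n$, so we differentiate the inverse flow instead.

\begin{proposition}\label{prop:derivative}
For every homogeneous $g\in S$ and every $i$,
\[
v_S(\partial_ig)\geq v_S(g)-(2W-s).
\]
\end{proposition}

\begin{proof}
We take $B=S$ and may assume that $\partial_ig\ne0$. Extend $\sigma_\tau$ to a
$\C[\tau]$-algebra automorphism of $S[\tau]$. Its inverse is $\sigma_{-\tau}$.
The conjugate $\sigma_\tau\partial_i\sigma_{-\tau}$ is a $\C[\tau]$-linear
derivation of $S[\tau]$, and its value on $x_k$ is
\[
a_k=\sum_{j=0}^{N(x_k)}\frac{(-\tau)^j}{j!}\,\sigma_\tau(\partial_iD^jx_k).
\]
Applying this derivation to $\sigma_\tau(g)$ gives
\begin{equation}\label{eq:conjugate}
\sigma_\tau(\partial_ig)=\sum_k a_k\,\partial_k\bigl(\sigma_\tau(g)\bigr).
\end{equation}

Consider a nonzero term of $a_k$, and let $e$ be its degree in $\tau$. The
polynomial $\partial_iD^jx_k$ has degree $w_k-js-w_i$. Since $v\geq0$, we obtain
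\[
\alpha e=\alpha j+\alpha N(\partial_iD^jx_k)\leq j\eps+w_k-w_i.
\]
If $j\geq1$, then
\[
j\eps\leq N(x_k)(\alpha-s)\leq w_k-sN(x_k)\leq W-s.
\]
The inequality $j\eps\leq W-s$ also holds for $j=0$. Thus
$\alpha\deg_\tau a_k\leq2W-s-w_i$.

The second factor in each term of \eqref{eq:conjugate} has degree at most $N(g)$
in $\tau$. Therefore
\[
\alpha N(\partial_ig)\leq\alpha N(g)+2W-s-w_i.
\]
Subtract both sides from $\deg\partial_ig=\deg g-w_i$ to finish the proof.
\end{proof}

The extra hypothesis in part (iii) of the Main Theorem is used only through the
following lemma.

\begin{lemma}\label{lem:gap}
Suppose that $s\geq W-w$ or $d_m-d_1<s+w$. Then, in any moving quotient, no
coefficient $b_{lk}$ satisfies $0<v(b_{lk})<\eps$.
\end{lemma}

\begin{proof}
If $d_m-d_1<s+w$, every nonzero $b_{lk}$ has degree less than $w$. It is
therefore a constant, and its order is zero.

Now suppose that $s\geq W-w$. We may assume that $\eps>0$, and we show that no
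homogeneous $g$ has $0<v(g)<\eps$. If $s=0$, all weights equal $W$. Then
$\eps=\alpha=W/N(x_j)$ for some $j$, so every finite value of $v$ lies in
$\eps\Z$.

Let $s>0$, and let $x_i$ be a variable with $N(x_i)\geq1$. The nonzero element
$D^{N(x_i)}x_i$ has degree $w_i-sN(x_i)\geq\eps N(x_i)>0$. Its degree is
therefore at least $w$, and
\[
w_i-sN(x_i)\geq w\geq W-s.
\]
This forces $w_i=W$ and $N(x_i)=1$. Hence $\alpha=W$ and $\eps=W-s\leq w$. If $W$
divides $\deg g$, then $v(g)$ is zero or at least $W$. If it does not, every
monomial of that degree contains a variable killed by $D$ in $B$. Such a variable
has order at least $w$, so $v(g)\geq w\geq\eps$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of part \textup{(i)}]
We may assume that $d_1>W$, since the asserted bound is at least $W$. We first
find a component of $\Spec R$ with the same value of $\alpha$ as the ambient
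space.

Choose $j$ with $w_j=\alpha_SN_S(x_j)$, and put $h=D^{N_S(x_j)}x_j\in S$. This
polynomial is nonzero and has degree at most $W$, so $h\notin I$. Because $R$ is
reduced, some minimal prime $\p$ of $I$ does not contain $h$. By
Lemma~\ref{lem:primes}, $\p$ is homogeneous and stable under $D$. Thus $B=S/\p$
is a moving quotient with $N_B(x_j)=N_S(x_j)$. Passing to a quotient cannot
increase $N$. It follows that $\alpha_B=\alpha_S$, and hence
\begin{equation}\label{eq:compare}
0\leq v_S(g)\leq v_B(g)\qquad\text{for every homogeneous }g\in S.
\end{equation}

Let $P\ne0$ be a zero of $\q_B$, as provided by Lemma~\ref{lem:order}(iv). It is
a point of $\Spec R$. If a homogeneous polynomial $g$ does not vanish at $P$,
then $v_B(g)=0$, and \eqref{eq:compare} gives $v_S(g)=0$.

The point $P$ is smooth on $\Spec R$. The differentials
$df_1(P),\ldots,df_m(P)$ therefore span a space of dimension at least
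$\hgt I=m-c\geq1$. At most $c$ of them are zero. Consequently there are indices
$l\leq c+1$ and $i$ with $\partial_if_l(P)\ne0$. Then $v_S(\partial_if_l)=0$, and
Proposition~\ref{prop:derivative} gives $v_S(f_l)\leq2W-s$. By
Lemma~\ref{lem:chain},
\[
d_1\leq v_S(f_l)+(l-1)\eps_S\leq2W-s+c\,(W-s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Let $B$ be any moving quotient, for instance $S$. Choose $j$ with $v(x_j)=0$.
Since $R$ is Artinian, a power of $x_j$ lies in $I$. Hence $IB\not\subseteq\q$,
and $v(f_l)=0$ for some $l$. Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:artinian}
0<d_1\leq(m-1)\eps\leq(m-1)(W-s).
\end{equation}
This is the required bound.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
For a moving quotient $B$, let $\mu(B)$ be the number of indices $l$ with
$f_l\ne0$ in $B$. Among the moving quotients satisfying
\begin{equation}\label{eq:count}
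\mu(B)\leq\dim B+c,
\end{equation}
choose one of least Krull dimension. This is possible because $S$ satisfies
\eqref{eq:count}. Put $\mu=\mu(B)$ and $e=\dim B$. From now on, $v$, $\eps$ and
$\q$ refer to this ring.

Let $g_1,\ldots,g_\mu$ be the nonzero images of the $f_l$, in their original
order. They have degree at least $d_1$ and generate an ideal of finite colength.
After renumbering the coefficients, \eqref{eq:triangular} becomes
\begin{equation}\label{eq:restricted}
Dg_r=\sum_{k<r}b_{rk}g_k.
\end{equation}
Set $b_{rk}=0$ for $k\geq r$. The proof of (ii) shows that $\eps>0$ and that some
$g_l$ has order zero. Let $l$ be the least such index. Since $Dg_1=0$, we have
$v(g_1)=\deg g_1>0$. Thus $l\geq2$, and
\[
J=(g_1,\ldots,g_{l-1})\subseteq\q.
\]

\emph{A fixed divisor.}
Choose a prime $\p'\subseteq\q$ that is minimal over $g_1B$, and put $B'=B/\p'$.
By Lemma~\ref{lem:primes}, $\p'$ is homogeneous and stable under $D$. The domain
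$B'$ has dimension $e-1$, and at most $\mu-1$ of the equations are nonzero in it.
If $D$ were nonzero on $B'$, this ring would contradict the choice of $B$. Hence
\begin{equation}\label{eq:fixed}
D(B)\subseteq\p'.
\end{equation}

\emph{An upper bound for the local relations.}
Let $O$ be the localization of $B'$ at $\q/\p'$, and let $\kappa$ be its residue
field. Let $K$ be the kernel of the surjection
\[
\kappa^{l-1}\longrightarrow JO/\q JO,\qquad
(a_1,\ldots,a_{l-1})\longmapsto\sum_ka_kg_k.
\]
The graded ring $B'/JB'$ becomes finite dimensional modulo the $\mu-l+1$ elements
$g_l,\ldots,g_\mu$. Its Krull dimension is therefore at most $\mu-l+1$. Since
$B'$ is a finitely generated domain, every prime containing $JB'$ has height at
least
\[
(e-1)-(\mu-l+1)\geq l-2-c,
\]
where we have used \eqref{eq:count}. By Krull's height theorem, the proper ideal
$JO$ needs at least $l-2-c$ generators. Nakayama's lemma now gives
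\begin{equation}\label{eq:kernel}
\dim_\kappa K\leq c+1.
\end{equation}
For $r\leq l$, let $\beta_r\in\kappa^{l-1}$ be the image of
$(b_{r1},\ldots,b_{r,l-1})$. Equations \eqref{eq:restricted} and \eqref{eq:fixed}
show that $\beta_r\in K$.

\emph{Independent relations.}
For an integer $j\geq0$, let $r_j$ be the least index $r$ with
$v(g_r)\leq j\eps$. Then $l=r_0\geq r_1\geq r_2\geq\cdots$.

Suppose that $j\eps<d_1$. Then $v(g_{r_j})<\deg g_{r_j}$, so $Dg_{r_j}\ne0$ and
$v(Dg_{r_j})\leq(j+1)\eps$. By \eqref{eq:restricted}, some $k<r_j$ satisfies
\[
v(b_{r_jk})+v(g_k)\leq(j+1)\eps.
\]
This inequality implies $k\geq r_{j+1}$. Moreover, $v(g_k)>j\eps$ because
$k<r_j$. Hence $v(b_{r_jk})<\eps$, and Lemma~\ref{lem:gap} gives
$v(b_{r_jk})=0$. Thus $\beta_{r_j}$ has a nonzero entry in a position
$k\geq r_{j+1}$.

For $j'>j$, all entries of $\beta_{r_{j'}}$ in positions $k\geq r_{j+1}$ are zero,
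because $r_{j'}\leq r_{j+1}$. The vectors $\beta_{r_j}$ with $0\leq j\eps<d_1$
are therefore linearly independent. There are $\lceil d_1/\eps\rceil$ of them. By
\eqref{eq:kernel},
\[
d_1\leq(c+1)\eps\leq(c+1)(W-s).\qedhere
\]
\end{proof}

\begin{remark}
If $R$ has an isolated singularity but is not assumed reduced, we still have
\[
d_1\leq2W-s+(m-1)(W-s).
\]
Indeed, let $P\ne0$ be a zero of $\q_S$. If $P\notin\Spec R$, then some $f_l$ has
order zero. If $P\in\Spec R$, then some $\partial_if_l$ has order zero, by
smoothness. In both cases $v_S(f_l)\leq2W-s$ for some $l$, and
Lemma~\ref{lem:chain} applies.
\end{remark}

\section{Consequences and examples}\label{sec:examples}

\begin{corollary}\label{cor:negative}
The algebra $R$ has no nonzero derivation of negative degree in each of the
following cases.
\begin{enumerate}
\item $R$ is reduced, has an isolated singularity, and $d_1\geq(c+2)W$.
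\item $R$ is Artinian and $d_1\geq(m-1)W$.
\item $R$ is Artinian, $W\leq2$, and $d_1>c+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the corresponding part of the Main Theorem with $s\geq1$. In the last case,
$s\geq1\geq W-w$ and $W-s\leq1$.
\end{proof}

\begin{corollary}\label{cor:torus}
Suppose that all weights equal $1$. The identity component of the group of graded
automorphisms of $R$ is a torus in each of the following cases.
\begin{enumerate}
\item $R$ is the homogeneous coordinate ring of a smooth projective variety, and
$d_1>c+2$.
\item $R$ is Artinian and $d_1>c+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group is a closed subgroup of $\mathrm{GL}(R_1)$. The logarithm of a unipotent
element is a locally nilpotent derivation of degree zero. It vanishes by part (i)
or part (iii) of the Main Theorem, with $s=0$ and $W=w=1$. A connected linear
algebraic group without nontrivial unipotent elements is a torus.
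\end{proof}

\begin{corollary}
Let $F$ be a simply connected space whose rational cohomology is finite
dimensional and concentrated in even degrees. Suppose that $H^*(F;\Q)$ has a
minimal presentation with generators of degree at most $W$ and $m$ relations, all
of degree at least $(m-1)W$. Then the rational Serre spectral sequence of every
fibration with fibre $F$ and simply connected base collapses at $E_2$.
\end{corollary}

\begin{proof}
This is the usual argument; compare \cite{Mei82}. Let $Y$ be the base. If the
differentials before the $r$th vanish, then $E_r=H^*(Y;\Q)\otimes H^*(F;\Q)$.
Restrict the $r$th differential to $H^*(F;\Q)$ and compose it with a linear form
on $H^r(Y;\Q)$. The result is a derivation of degree $1-r$. It is zero by parity
when $r$ is even. When $r$ is odd, it is zero by
Corollary~\ref{cor:negative}(ii), after extension of scalars to $\C$. Hence the
$r$th differential vanishes on the fibre. It also vanishes on the base, so it is
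zero.
\end{proof}

\begin{example}
Fix $0\leq s<W$, $n\geq2$ and $a\geq2$. Give $y$ weight $W$, and give
$x,z_1,\ldots,z_{n-2}$ weight $W-s$. Put
\[
I=(x,y)^a+(z_1^a,\ldots,z_{n-2}^a),\qquad D=x\,\partial/\partial y.
\]
Then $D$ is locally nilpotent of degree $-s$, preserves $I$, and is nonzero on
$R$. We have $s=W-w$, $c=a-1$ and $d_1=a(W-s)$. Thus equality holds in part (iii)
of the Main Theorem. For $n=2$ we have $m=a+1$, and equality holds in part (ii).
The case $W=1$, $s=0$ shows that Corollary~\ref{cor:torus}(ii) is sharp.
\end{example}

\begin{example}
Fix $0\leq s<W$. Give $x_1,x_2$ weight $W-s$ and $y_1,y_2$ weight $W$. The
hypersurface $x_1y_2-x_2y_1=0$ has an isolated singularity and degree $2W-s$. It
is preserved by $x_1\,\partial/\partial y_1+x_2\,\partial/\partial y_2$. Thus
equality holds in part (i) of the Main Theorem for $c=0$.
\end{example}

\begin{question}\label{qu:general}
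Does the inequality $d_1\leq(c+1)(W-s)$ hold for every graded Artinian algebra
with a nonzero derivation of degree $-s<0$?
\end{question}

For $c=0$, there is no such derivation by \cite{Ma26b}. For $c>0$, our argument
does not control the coefficients $b_{lk}$ whose order lies strictly between $0$
and $\eps$. They can lower $v$ without contributing to the space $K$.

\appendix
\section{Locally nilpotent derivations}\label{app:lnd}

\begin{lemma}\label{lem:lift}
Let $s\geq0$. Every locally nilpotent derivation $\delta$ of $R$ of degree $-s$ is
induced by a locally nilpotent derivation $D$ of $S$ of degree $-s$ with
$D(I)\subseteq I$.
\end{lemma}

\begin{proof}
Choose representatives $h_i\in S_{w_i-s}$ of the elements $\delta(x_i)$, and put
$D_0=\sum_ih_i\partial_i$. This derivation preserves $I$ and induces $\delta$. If
$s>0$, it lowers degrees, and we take $D=D_0$.

If $s=0$, then $D_0$ preserves each finite-dimensional space $S_a$. Let $D$ be
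the nilpotent part of its Jordan decomposition. By the Leibniz formula, the
generalized eigenspaces of $D_0$ satisfy
$S^\lambda S^{\lambda'}\subseteq S^{\lambda+\lambda'}$. Hence the semisimple part
of $D_0$ is a derivation, and so is $D$. On $S_a$, the map $D$ is a polynomial in
$D_0$. It therefore preserves $I_a$ and induces the nilpotent part of $\delta$ on
$R_a$. That nilpotent part is $\delta$ itself.
\end{proof}

\begin{lemma}\label{lem:primes}
Let $B$ be a finitely generated graded $\C$-algebra with a locally nilpotent
derivation $D$. If a homogeneous ideal is stable under $D$, then each of its
minimal primes is homogeneous and stable under $D$.
\end{lemma}

\begin{proof}
Minimal primes of a homogeneous ideal are homogeneous. The automorphisms
$\exp(tD)$, for $t\in\C$, preserve the ideal and permute its finitely many
minimal primes. The group $(\C,+)$ is divisible, so this permutation action is
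trivial. If $g$ lies in a minimal prime $\p$, then the polynomial
$\sum_jt^jD^jg/j!$ takes values in $\p$ for all $t\in\C$. All its coefficients
therefore lie in $\p$. In particular, $Dg\in\p$.
\end{proof}

\end{document}
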